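\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\def\m{\mathfrak m}

\begin{document}

\title[Indecomposable totally reflexive modules]{A short proof of the infinitude of indecomposable totally reflexive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof that a commutative noetherian non-Gorenstein local ring with a nonfree totally reflexive module has infinitely many nonisomorphic indecomposable totally reflexive modules. The proof needs no henselian hypothesis, completion, minimal approximation or Wakamatsu's lemma. It also exhibits a sequence of modules among whose direct summands infinitely many of these indecomposables occur.
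\end{abstract}
\maketitle

\section{Introduction}

Rings in this note are commutative and noetherian. Modules are finitely generated, except for the terms of injective resolutions.

Totally reflexive modules are the modules of G-dimension zero in the theory of Auslander and Bridger \cite{AB}. For a Gorenstein local ring they are the maximal Cohen-Macaulay modules, and the simple singularities have only finitely many indecomposable ones. Takahashi conjectured that for a non-Gorenstein local ring this finiteness occurs only when all totally reflexive modules are free. He settled the case of henselian rings of depth at most two, and combined it with a theorem of Huneke and Leuschke to obtain the following result.

\begin{thm}[{\cite[Theorem 1.3]{T07}}]\label{cyclic}
A henselian non-Gorenstein local ring having a nonfree cyclic totally reflexive module has infinitely many nonisomorphic indecomposable totally reflexive modules.
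\end{thm}

Our aim is a simple proof of this theorem. The argument has no use for the words ``henselian'' and ``cyclic'', so it gives the whole conjecture, which was first proved by Christensen, Piepmeyer, Striuli and Takahashi \cite[Theorem B]{CPST}.

\begin{thm}\label{main}
A non-Gorenstein local ring having a nonfree totally reflexive module has infinitely many nonisomorphic indecomposable totally reflexive modules.
\end{thm}

Let $R$ be a local ring with residue field $k$. If there are only finitely many indecomposable totally reflexive modules, then $k$ has a \emph{precover}: a map $\pi\colon G\to k$ from a totally reflexive module through which all such maps factor. This observation goes back to Auslander and Smal\o\ \cite{AS}. It is the starting point of the proof in \cite{CPST}, of a second approach by Takahashi \cite{T11}, and of the recent simplification of the latter by Mifune and Tanigawa \cite{MT}, which is the simplest earlier proof known to us.

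All three arguments have the same three stages. First, $\pi$ is replaced by a minimal precover. This is done over a henselian ring, and a general local ring requires a separate passage to the completion. Second, Wakamatsu's lemma gives the vanishing of $\Ext^{>0}_R(-,\Ker\pi)$ on totally reflexive modules. Third, this vanishing is shown to force $R$ to be Gorenstein. In \cite{CPST} the third stage is a reduction to depth zero. In \cite[Lemma 2.3]{MT} one factors the differentials of a complex built from $\Ker\pi$, and extracts from long exact sequences a chain of surjections that must stabilize.

The proof below omits the first two stages and never considers $\Ker\pi$. Starting from an arbitrary precover, it embeds the vector spaces $\bigoplus_{j=0}^n\Ext_R^j(k,R)$, for all $n$, in a single finitely generated module. Minimality of $\pi$ is unnecessary because we test $\pi$ on the modules obtained by tensoring a totally acyclic complex with a bounded free complex.

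Besides the precover, we share two ideas with \cite{T11,MT}: minimal complexes have zero differential modulo the maximal ideal, and one finitely generated module can control infinitely many Ext modules. Those papers treat general resolving subcategories, which we do not. The computation \eqref{source} is the one underlying Foxby's product formula for Bass numbers \cite{Foxby}, and the final count is in the spirit of the finiteness criteria for Gorenstein rings that Avramov and Veliche \cite{AV} obtained from stable cohomology.

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we read off from it explicit modules with infinitely many indecomposable summands in total.

\section{Proof of the theorem}

From now on $(R,\m,k)$ is a local ring, $\Hom$, $\Ext$ and $\otimes$ are taken over $R$, and $(-)^*=\Hom(-,R)$. Complexes are indexed cohomologically, with $A_i=A^{-i}$, and a module is regarded as a complex in degree zero. We write $[A,B]=\mathrm H^0\Hom(A,B)$ for the module of homotopy classes of chain maps $A\to B$.

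We use two textbook facts.
\begin{enumerate}
\item[(a)] If $P$ is a bounded above complex of free modules and $I$ is a bounded below complex of injective modules, then $[P,-]$ and $[-,I]$ take quasi-isomorphisms to isomorphisms \cite[\S10.4]{Weibel}.
\item[(b)] If $\Ext^j(k,R)=0$ for $j\gg0$, then $R$ has finite injective dimension, that is, $R$ is Gorenstein \cite[Proposition 3.1.14]{BH}.
\end{enumerate}

\begin{defn}
A module $M$ is \emph{totally reflexive} if it is reflexive and $\Ext^{>0}(M,R)=0=\Ext^{>0}(M^*,R)$. A complex $T$ of free modules of finite rank is \emph{totally acyclic} if $T$ and $T^*$ are exact, and \emph{minimal} if $T\otimes k$ has zero differential.
\end{defn}

Finite direct sums and direct summands of totally reflexive modules are clearly totally reflexive. The first lemma is standard (see \cite{AM}); we include its proof for completeness.

\begin{lem}\label{standard}
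\begin{enumerate}
\item[{\rm(1)}] If $T$ is totally acyclic, then $M=\Coker(T^{-1}\to T^0)$ is totally reflexive.
\item[{\rm(2)}] Let $X$ be a nonfree indecomposable totally reflexive module with minimal free resolution $Q$. Then there is a minimal totally acyclic complex $T$ that agrees with $Q^*$ in nonnegative degrees, and $T^j\ne0$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $\cdots\to T^{-1}\to T^0$ resolves $M$. As $T^*$ is exact, $\Ext^{>0}(M,R)=0$ and $\cdots\to(T^2)^*\to(T^1)^*$ resolves $M^*$. Dualizing once more shows that $\Ext^{>0}(M^*,R)=0$ and that $M\to M^{**}=\Ker(T^1\to T^2)$ is bijective.

(2) Let $Q'$ be a minimal free resolution of $X^*$. Splice it with $Q^*$ along $X^*$ to get
$$
T=(\cdots\to Q'_1\to Q'_0\to Q_0^*\to Q_1^*\to\cdots),\qquad T^0=Q_0^*.
$$
Its dual is the splice of $Q$ and $(Q')^*$ along $X\cong X^{**}$. Both complexes are exact since $X$ is totally reflexive. No map $X\to R$ is surjective, so the matrix of $Q_0\to X\to(Q'_0)^*$ has entries in $\m$. Hence $T$ is minimal. If $X$ had finite projective dimension $p$, then $p>0$ and Nakayama's lemma would give $\Ext^p(X,R)\ne0$. Therefore $Q_j\neq0$ for all $j\ge0$.
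\end{proof}

The next lemma turns the lifting of module maps into the lifting of chain maps.

\begin{lem}\label{lift}
Let $T$ be a totally acyclic complex and $K$ a bounded complex of free modules of finite rank. Then
$$
Y=\Coker\bigl((K\otimes T^*)^{-1}\to(K\otimes T^*)^0\bigr)
$$
is totally reflexive. If every map $Y\to k$ factors through a given map $\pi\colon G\to k$, then every chain map $K\to T\otimes k$ factors through $T\otimes\pi$.
\end{lem}

\begin{proof}
Tensoring with a bounded free complex preserves exactness, so $K\otimes T^*$ and its dual $K^*\otimes T$ are exact. Thus $Y$ is totally reflexive by Lemma \ref{standard}(1). For a module $N$, chain maps $K\to T\otimes N\cong\Hom(T^*,N)$ correspond by adjunction to chain maps $K\otimes T^*\to N$, that is, to maps $Y\to N$. The correspondence is natural in $N$, which gives the second assertion.
\end{proof}

The following is \cite[Theorem C]{CPST} with no condition imposed on the kernel of $\pi$.

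\begin{prop}\label{key}
Assume that $R$ has a nonfree totally reflexive module. Let $\pi\colon G\to k$ be a map with $G$ totally reflexive, and suppose that every map from a totally reflexive module to $k$ factors through $\pi$. Then $R$ is Gorenstein.
\end{prop}

\begin{proof}
Passing to a direct summand, choose a nonfree indecomposable totally reflexive module $X$. Take $T$ as in Lemma \ref{standard}(2), and let $r_j$ be the rank of $T^j$. Let $I=(I^0\to I^1\to\cdots)$ be an injective resolution of $R$. Fix $n\ge1$, let $P=(\cdots\to T^{n-1}\to T^n\to0)$ be the quotient complex of $T$ in degrees $\le n$, and consider the map
$$
\rho\colon[P\otimes k,I]\longrightarrow[P\otimes G,I]
$$
induced by $\pi$. Since $P\otimes k$ has zero differential,
\begin{equation}\label{source}
[P\otimes k,I]\cong\bigoplus_{j=0}^n\Ext^j(k,R)^{r_j}.
\end{equation}
Since $\Ext^{>0}(G,R)=0$, the map $G^*\to\Hom(G,I)$ is a quasi-isomorphism. Adjunction and (a) give
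\begin{equation}\label{target}
[P\otimes G,I]\cong[P,\Hom(G,I)]\cong[P,G^*]=[T,G^*],
\end{equation}
where the equality holds because $P$ and $T$ agree in degrees $\le1$. The module $[T,G^*]$ is finitely generated and independent of $n$.

We claim that $\rho$ is injective. Let $F$ be a minimal free resolution of $k$. The augmentations give a quasi-isomorphism
$$
\varepsilon\colon L=\bigoplus_{j\le n}F[-j]^{\oplus r_j}\longrightarrow P\otimes k.
$$
The subcomplex $K=L^{\ge0}$ is bounded and consists of free modules of finite rank. As $T$ is minimal, the projection $T\otimes k\to P\otimes k$ splits as a map of complexes. So $\varepsilon|_K$ lifts to $T\otimes k$, and then to $T\otimes G$ by Lemma \ref{lift}. Projecting to $P\otimes G$, we see that $\varepsilon|_K$ factors through $P\otimes\pi$.

Now let $u\colon P\otimes k\to I$ be a chain map whose class is killed by $\rho$. By this factorization, $u\varepsilon|_K$ is null-homotopic. Because $I$ is zero in negative degrees, the same homotopy, extended by zero, is a null-homotopy of $u\varepsilon$. By (a), $u$ is null-homotopic. This proves the claim.

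Thus $\rho$ embeds the $k$-vector space \eqref{source} in the socle of \eqref{target}. As $r_j\ge1$ for $j\ge0$, we get
$$
\sum_{j=0}^n\dim_k\Ext^j(k,R)\le\dim_k\Hom(k,[T,G^*])<\infty
$$
for every $n\ge1$. Hence $\Ext^j(k,R)=0$ for $j\gg0$, and $R$ is Gorenstein by (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{cyclic} and \ref{main}]
It suffices to prove Theorem \ref{main}. Assume that there are only finitely many indecomposable totally reflexive modules up to isomorphism, and let $Z$ be their direct sum. Choose generators $f_1,\dots,f_s$ of $\Hom(Z,k)$ and set
$$
\pi=(f_1,\dots,f_s)\colon Z^s\to k.
$$
Every map $Z\to k$ factors through $\pi$, and hence so does every map to $k$ from a finite direct sum of direct summands of $Z$. Each totally reflexive module is of this form, being a finite direct sum of indecomposable ones. By Proposition \ref{key}, $R$ is Gorenstein, contrary to the hypothesis.
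\end{proof}

\section{Applications}

The proof tests $\pi$ on very few modules, and so it tells us where infinitely many indecomposables can be found. Let $(F,\partial)$ be a minimal free resolution of $k$, and let $F_{\le j}$ be its subcomplex $F_j\to\cdots\to F_0$.

\begin{cor}\label{explicit}
Let $R$ be non-Gorenstein, and let $Q$ be a minimal free resolution of a nonfree indecomposable totally reflexive module $X$. Then the modules
$$
M_j=\Coker\bigl((F_{\le j}\otimes Q)_{j+1}\to(F_{\le j}\otimes Q)_j\bigr)\qquad(j\ge0)
$$
are totally reflexive, and their indecomposable direct summands, taken together, fall into infinitely many isomorphism classes.
\end{cor}

\begin{proof}
Construct $T$ from $X$ as in Lemma \ref{standard}(2), and put $K(j)=F_{\le j}[-j]$. This complex lies in degrees $0,\dots,j$, and $T^*$ agrees with $Q$ in degrees $\le0$. Hence $K(j)\otimes T^*$ agrees with $K(j)\otimes Q$ in degrees $\le0$. So $M_j$ is isomorphic to the module $Y$ that Lemma \ref{lift} attaches to $K(j)$, and is totally reflexive.

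Suppose that the summands in question fall into finitely many classes, and let $Z$ be the direct sum of a set of representatives. As in the proof of Theorem \ref{main}, there is a map $\pi\colon Z^s\to k$ through which all maps $M_j\to k$ factor. The proof of Proposition \ref{key} uses the factorization hypothesis only once, to apply Lemma \ref{lift} to $K=\bigoplus_{j=0}^nK(j)^{\oplus r_j}$. For this complex $Y\cong\bigoplus_{j=0}^nM_j^{\oplus r_j}$. That proof therefore applies to $\pi$ and shows that $R$ is Gorenstein, a contradiction.
\end{proof}

For the cyclic modules considered in \cite[Corollary 3.1]{T07}, the modules $M_j$ are presented by block bidiagonal matrices. Under additional hypotheses, families whose members are themselves indecomposable were constructed from such pairs $x,y$ in \cite{CJRSW,Holm}.

\begin{cor}
Let $R$ be non-Gorenstein, and let $x,y\in\m$ satisfy $(0:x)=(y)$ and $(0:y)=(x)$. Define an endomorphism $\varphi_j$ of $F_0\oplus\cdots\oplus F_j$ by setting, for $v\in F_a$,
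$$
\varphi_j(v)=
\begin{cases}
\partial v+xv&\text{if $j-a$ is even},\\
\partial v+yv&\text{if $j-a$ is odd}.
\end{cases}
$$
Then the modules $\Coker\varphi_j$ $(j\ge0)$ are totally reflexive, and their indecomposable direct summands, taken together, fall into infinitely many isomorphism classes.
\end{cor}

\begin{proof}
The periodic complex with differentials $x$ and $y$ is totally acyclic, so $X=R/(x)$ is totally reflexive by Lemma \ref{standard}(1). It is nonzero and cyclic, hence indecomposable, and it is nonfree because $(0:x)\ne R$. Its minimal free resolution is $Q=(\cdots\xrightarrow{x}R\xrightarrow{y}R\xrightarrow{x}R)$. After multiplying suitable block rows and columns by $-1$, the presentation of $M_j$ in Corollary \ref{explicit} becomes $\varphi_j$.
\end{proof}

\end{document}
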